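# A Finite Stochastic Parametrization of Arbitrary Order for the Coupling in a Fast-Slow System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic parametrizations are meant to reproduce the long-term statistics of multiscale systems, but their accuracy is usually assessed only numerically. We consider a Lorenz 84 model forced by a Lorenz 63 model running $\tau$ times faster, with the effective noise intensity held fixed. For every $N$ we construct a parametrization that draws at each time step, independently of the past, one of finitely many forcing paths. The paths and their probabilities depend neither on $\tau$ nor on the parameters of the slow model. Assuming that the Green–Kubo integral of the forcing is nonzero, we prove that every invariant measure of this scheme is within $O(\tau^{-N})$ of the climate of the coupled system in Wasserstein distance, without coarse graining. The second order Wouters–Lucarini scheme, by contrast, has an error of at least $c/\tau$ unless a fourth cumulant of the forcing vanishes.

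## 1 Introduction

Climate models resolve only part of the dynamics they describe, and the effect of the remaining variables must be supplied by a parametrization. A natural requirement is that the reduced model have nearly the same long-term statistics as the full one, for all observables at once.

Wouters and Lucarini (2012, 2013) derived a second order parametrization (WL) from response theory and related it to the projection formalism of Mori and Zwanzig. Vissio and Lucarini (2018) applied it to a Lorenz 84 model forced by a Lorenz 63 model, where it replaces the forcing by a Gaussian process with the same autocovariance. They showed numerically that this greatly reduces the Wasserstein distance between coarse-grained invariant measures. Their study provides no error bound, and leaves open whether one can do systematically better.

Rigorous results come mainly from homogenization, which replaces a fast chaotic forcing by white noise (Melbourne and Stuart, 2011; Kelly and Melbourne, 2017). Rates for this limit, and for the underlying invariance principle, are known on bounded time intervals (Antoniou and Melbourne, 2019; Melbourne and Wang, 2025). Invariant measures of deterministic fast-slow systems were studied by Dolgopyat (2005) and De Simoi and Liverani (2016). Xie and Zhang (2026) obtained uniform-in-time rates up to $\tau^{-1/2}$ when the fast process is a diffusion and the limit is elliptic.

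The closest attempt to go beyond that limit is due to Wouters and Gottwald (2019a,b), who fit a surrogate noise to short-time Edgeworth corrections. They observe numerically that the invariant measure improves as well. They do not prove this, nor that a surrogate of every order exists.

In this paper we prove that, for the model of Vissio and Lucarini, surrogates of every order exist and reproduce the climate. The scheme of order $n$ is a Markov chain on the slow variables alone, driven by a finite *dictionary* of paths. Its error in the Wasserstein distance $W_p$ is $O(\tau^{-(n-1)/(2p)+\delta})$ for every $\delta>0$. No hyperbolicity or stability of the Lorenz 84 model is assumed.

The dictionary adapts cubature on Wiener space (Lyons and Victoir, 2004), with the Brownian moments replaced by those of an effective operator obtained by projection. To pass from smooth observables to the Wasserstein distance we need a smoothing estimate. Those for discrete schemes, such as Rey (2024), require noise with an absolutely continuous component, which neither the chaotic forcing nor the dictionary provides. We rearrange blocks of the forcing instead, as is done for nilpotent groups by Diaconis and Hough (2021) and Bénard and Breuillard (2023). We then reach small scales by iterated commutators, as in Dolgopyat (2002).

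Section 2 describes the models and Section 3 constructs the parametrization. Section 4 contains the smoothing estimate. Section 5 proves the error bounds and compares them with the WL scheme. Section 6 draws conclusions.

## 2 Models

Constants $C,c>0$ are independent of $\tau$, which is taken large. We write $u\prec v$ if $|u|\le C_\delta\tau^\delta v$ for every $\delta>0$. A quantity is $O(\tau^{-\infty})$ if it decays faster than every power of $\tau$. We set $\langle K\rangle=(1+|K|^2)^{1/2}$.

### 2.1 Lorenz 84

Let $K=(X,Y,Z)$, $w=Y+iZ$ and $\beta=1+ib$. The model of Lorenz (1984) is $dK/dt=V_0(K)$, with
$$V_0=\big(-|w|^2-aX+aF_0,\ (\beta X-1)w+G\big).$$
We allow any $0<a\le1$, $b\ne0$, $G\neq0$ and $F_0$, including the usual values $a=1/4$, $b=4$, $G=1$, $F_0=8$. The quadratic terms conserve energy:
$$K\cdot V_0=-aX^2-|w|^2+aF_0X+GY.\tag{1}$$

We identify vector fields with first order operators, so that $[U,V]=(\nabla V)U-(\nabla U)V$. Direct computation gives, for $j\ge1$,
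$$\begin{gathered}A:=[\partial_X,V_0]=(-a,\beta w),\qquad A':=[A,V_0]=-aA-(2|w|^2,\beta G),\\ U_j:=\operatorname{ad}_A^jA'=(-2^{j+1}|w|^2,\ c_j),\qquad c_j=(-\beta)^{j+1}G,\\ [U_j,[U_j,U_{j+1}]]=-3\cdot2^{j+2}|c_j|^2\,\partial_X .\end{gathered}\tag{2}$$
The field $A$ does not depend on $X$. Since $b\neq0$, the vectors $c_j$ and $c_{j+1}$ span the $w$ plane.

### 2.2 Lorenz 63

The equations of Lorenz (1963),
$$\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z,$$
have an attractor with a unique SRB measure (Tucker, 2002). By the symmetry $(x,y)\mapsto(-x,-y)$, all odd moments of the process $x(s)$ vanish. Its autocovariance $R(s)$ decays exponentially (Araújo and Melbourne, 2016). Put
$$D=\int_0^\infty R(s)\,ds,\qquad D_1=\int_0^\infty sR(s)\,ds .$$
**We assume that $D>0$.** This is the usual condition for the homogenized noise to be nonzero. It is well supported numerically (Givon et al., 2004), but we do not prove it.

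We use the following description of the flow (Araújo et al., 2015, Sect. 2; Araújo and Melbourne, 2016). There is a cross-section foliated by uniformly contracted stable leaves and crossed by unstable curves. Modulo stable leaves, an induced return map is uniformly expanding, with countably many full branches and bounded Hölder distortion. The return time is constant on stable leaves and has exponential tails. Its compositions with the inverse branches have uniformly bounded derivatives. The SRB measure is the suspension of the invariant measure whose quotient is absolutely continuous.

The branches visited form a stationary sequence of symbols $\omega=(\omega_j)_{j\in\mathbb Z}$. The forcing is a concatenation of *excursions* $x_j:[0,r_j)\to\mathbb R$, which we extend by zero. Two points with the same symbols for $|j|\le k$ are within $C\theta^k$ of each other, for some $\theta<1$. Together with Gronwall's inequality, this gives the following properties.

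- **(A1)** The conditional probability $p(\omega_0\mid\omega_1,\omega_2,\dots)$ is positive. Its logarithm changes by at most $C\theta^k$ if the symbols with $j>k\geq0$ are altered.
- **(A2)** $|x_0|\le C$ and $0<r_0\le\hat r(\omega_0)$, where $\hat r\ge1$ and $\mathbb Ee^{c\hat r}<\infty$.
- **(A3)** Altering the symbols with $|j|>k$ changes the excursion by at most $Ce^{C\hat r(\omega_0)}\theta^k$ in the distance $|r_0-r_0'|+\int|x_0-x_0'|$.

Let $\bar r=\mathbb Er_0$ and $z_j=\int x_j$. Then $\mathbb Ez_0=0$, and
$$D=\frac1{2\bar r}\sum_{j\in\mathbb Z}\mathbb E z_0z_j .\tag{3}$$
This standard identity is also recovered in Section 5.2. We call any forcing of this form *admissible* if it satisfies (A1)–(A3), $\mathbb Ez_0=0$, and the right side of (3) is positive.

We recall some standard consequences. By (A1) the symbols are exponentially $\psi$-mixing and have bounded distortion. Call a variable $\Theta(\omega)$ *local* if $|\Theta|\le C\hat r(\omega_0)^C$ and it obeys the bound in (A3). Interpolating between these two bounds shows that, for every $\varepsilon>0$, altering the symbols with $|j|>k$ changes $\Theta$ by at most
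$$C_\varepsilon e^{\varepsilon\hat r(\omega_0)}\theta_\varepsilon^k,\qquad\theta_\varepsilon<1.\tag{4}$$
The same holds for the excursion itself. Thus local variables are approximated exponentially well, in every $L^p$, by functions of finitely many symbols. If $\Pi^-$ and $\Pi^+$ are products of a bounded number of shifted local variables, placed at indices $\le j$ and $\ge j+g$ respectively, then
$$|\operatorname{Cov}(\Pi^-,\Pi^+)|\le Ce^{-cg}.\tag{5}$$
Centred sums of $q$ consecutive shifts of a local variable are $O(\sqrt q)$ in every $L^p$ and obey the central limit theorem.

### 2.3 Coupled model

Following Bódai et al. (2011), the term $ah\,x(\tau t)$ is added to the equation for $X$. We put $ah=\lambda\sqrt\tau$ with $\lambda>0$ fixed, which keeps the effective noise intensity constant. In the fast time $s=\tau t$, with $\eta=\tau^{-1/2}$ and $V_1=\lambda\partial_X$,
$$\frac{dK}{ds}=\eta^2V_0(K)+\eta\,x(s)V_1.\tag{6}$$
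By (1), a ball $\mathcal B$ of radius $C/\eta$ is absorbing and forward invariant. In $\mathcal B$ the right side of (6) is bounded and has Lipschitz constant $C\eta$, and $|K|$ changes at a rate at most $C\eta$.

A *climate* is a weak limit point of the time averages $t^{-1}\int_0^t\delta_{K(s)}ds$ as $t\to\infty$. We do not need it to be unique.

Let $K_j$ be the slow state at the start of excursion $j$. A stationary solution $(\omega_j,K_j)$ is *causal* if for each $k\geq 0$ there is a random variable $K^{(k)}\in\mathcal B$ such that:

- $\mathbb E|K_0-K^{(k)}|\le Ce^{-ck}$;
- $K^{(k)}$ is conditionally independent of $(\omega_j)_{j>k}$ given $(\omega_j)_{j\le k}$.

To such a solution we associate the law $\tilde\mu$ of $K_0$ and the measure
$$\mu(f)=\bar r^{-1}\,\mathbb E\int_0^{r_0}f(K(s))\,ds .\tag{7}$$

**Lemma 1.** *Fix $K(0)\in\mathcal B$. For SRB-almost every initial condition of Lorenz 63, every climate has the form (7) for a causal stationary solution.*

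*Proof.* Lift the initial condition to a symbol sequence and a position within excursion $0$. We may regard this position as fixed, since it only shortens that excursion. Let $K_j^{(k)}$ be the value that $K_j$ would take if all symbols with index above $j+k$ were replaced by a fixed symbol. Gronwall's inequality and (4) give
$$|K_j-K_j^{(k)}|\le C\sum_{i\ge1}\theta_\varepsilon^{k+i}\exp\Big(\varepsilon\hat r(\omega_{j-i})+C\eta\sum_{l=1}^i\hat r(\omega_{j-l})\Big).$$
By (A1) and (A2), $\mathbb E[e^{t\hat r(\omega_0)}\mid\omega_1,\omega_2,\dots]\le1+Ct$ for small $t\geq0$. For small $\varepsilon$ and $\eta$, the right side is therefore a stationary sequence with mean at most $Ce^{-ck}$. The ergodic theorem bounds its time average.

Next, let $H_j$ be a bounded continuous function of $K_j^{(k)}$ and $\omega_{j-l},\dots,\omega_{j+k}$. Let $1_j$ indicate that a given finite string starts at index $j+k+1$. The strong law for martingale differences, applied along arithmetic progressions, shows that
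$$H_j\big(1_j-\mathbb E[1_j\mid\omega_i,\ i\le j+k]\big)$$
has time average zero almost surely. This holds simultaneously for a countable determining family.

Given a climate, pass to a subsequence along which the empirical measures of the shifted sequences $(\omega_j,K_j,K_j^{(k)})_{j,k}$ converge. The limit is stationary and has the correct symbol law. It solves (6), because excursions depend continuously on $\omega$. The two statements above pass to the limit, on approximating the conditional expectation in $L^1$ by cylinder functions, and they give causality. Finally, $r_j$ is uniformly integrable along the orbit by the ergodic theorem, which gives (7). ∎

The homogenized model is the diffusion with generator $\mathcal L_0=V_0+\lambda^2D\,\partial_X^2$.

**Lemma 2.** *This diffusion has a unique invariant law $\nu_\infty$. Every Schwartz function $v$ satisfies*
$$\int\langle K\rangle^2\,\Big|v\,dK-\Big(\int v\Big)d\nu_\infty\Big|\le C\int\langle K\rangle^2|\mathcal L_0^*v|\,dK .$$

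*Proof.* By (1), $\mathcal L_0\langle K\rangle^2\le-c\langle K\rangle^2+C$. By (2), Hörmander's condition holds everywhere, so transition laws depend continuously on the starting point in total variation. A control that brings $X$ quickly to $0$ and holds it there drives $w$ to $G$. By the support theorem, any neighbourhood of $(0,G,0)$ is thus reached from a given compact set, at any sufficiently large fixed time, with probability bounded below.

Harris' theorem (Hairer and Mattingly, 2011) now gives exponential convergence to $\nu_\infty$ in total variation weighted by $\langle K\rangle^2$. Since $\mathcal L_0^*v$ has zero mass, the claim follows from
$$v-\Big(\int v\Big)\nu_\infty=-\int_0^\infty e^{t\mathcal L_0^*}\mathcal L_0^*v\,dt.\qquad∎$$

## 3 The dictionary parametrization

Fix an order $n\ge2$. Give weight $2$ to a letter $e_0$ and weight $1$ to a letter $e_1$. Let $\mathcal A$ be the real algebra of noncommuting polynomials in these letters, with all words of weight above $n$ set to zero. A word acts on functions through $e_0\mapsto\eta^2V_0$ and $e_1\mapsto\eta V_1$, and this defines $\Gamma f$ for $\Gamma\in\mathcal A$.

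Let $\mathcal A^0$ be the span of the nonempty products of the elements $E_j=\operatorname{ad}_{e_0}^je_1$, $j\geq0$. It is stable under $\operatorname{ad}_{e_0}$. Since $E_j$ has weight $2j+1$, counting compositions into odd parts gives $\dim\mathcal A^0\le \mathsf F_{n+2}-1$, where $\mathsf F_1=\mathsf F_2=1,\ \mathsf F_3=2,\dots$ are the Fibonacci numbers.

The *signature* of a forcing path $\gamma$ is the final value of the solution of
$$\frac{dS}{ds}=S\,(e_0+\gamma(s)e_1),\qquad S(0)=1 .$$
Let $S_j$ be the signature of excursion $j$, and let $\Sigma_0=\int_0^{r_0}S(s)\,ds$. The coefficients of $S_0$ and $\Sigma_0$ are local variables.

### 3.1 The effective operator

We separate means from fluctuations one excursion at a time, as in the Mori–Zwanzig method. Write $\Theta^\circ=\Theta-\mathbb E\Theta$. For an $\mathcal A$-valued local variable $\Theta$ define
$$k_0=\mathbb E\Theta,\quad Q_0=\Theta^\circ,\qquad k_j=\mathbb E[S_{-j}Q_{j-1}],\quad Q_j=(S_{-j}Q_{j-1})^\circ,$$
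and put $\Gamma(\Theta)=\sum_{j\ge0}k_j$. These quantities involve only the uncoupled fast system.

**Lemma 3.** *For an admissible forcing, $|k_j|\le Ce^{-cj}$. Suppose that $f$ is smooth and that $|If|\le H\langle K\rangle^m$ on $\mathcal B$ for all words $I$ of weight $n+1$ or $n+2$. Then every causal stationary solution satisfies*
$$\mathbb Ef(K_1)\simeq\mathbb E(S_0f)(K_0),\qquad\bar r\mu(f)\simeq\mathbb E(\Sigma_0f)(K_0),\qquad\mathbb E(\Theta f)(K_0)\simeq\tilde\mu(\Gamma(\Theta)f),$$
*where $\simeq$ denotes equality up to an error $\prec H\,\tilde\mu(\langle K\rangle^m)+O(\tau^{-\infty})\|f\|_{C^{n+1}(\mathcal B)}$.*

*Proof.* Put $\Delta_j=S_j-1$, which has positive weight. Then $Q_j=Q_{j-1}+(\Delta_{-j}Q_{j-1})^\circ$. Hence $Q_j$ is the sum of the terms
$$\big(\Delta_{-i_l}\cdots(\Delta_{-i_1}\Theta^\circ)^\circ\cdots\big)^\circ,\qquad 1\le i_1<\dots<i_l\le j,\quad 0\le l\le n .$$
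Among $0,i_1,\dots,i_l,j$ there is a gap of length at least $j/(n+1)$, and the factor on the later side of the gap is centred. Expand the remaining centrings. After taking expectations, every resulting term contains a covariance across this gap. There are $O(j^n)$ terms, so (5) bounds $k_j=\mathbb E[\Delta_{-j}Q_{j-1}]$ as claimed.

The estimate (5) survives if $\Pi^-$ contains an additional factor $u(K_{-j})$, at the price of a factor $\|u\|_{C^1(\mathcal B)}$. Indeed, replace $K_{-j}$ by its causal approximation with $k=\lfloor g/3\rfloor$, take the conditional expectation given the symbols, and use $\psi$-mixing. With $T=\lceil\log^3\tau\rceil$, the same gap argument therefore gives
$$\mathbb E(Q_Tf)(K_{-T})=O(\tau^{-\infty})\|f\|_{C^{n+1}(\mathcal B)}.\tag{8}$$

Iterating the fundamental theorem of calculus along (6) gives, pathwise and for any $\Gamma\in\mathcal A$,
$$(\Gamma f)(K_{j+1})=(S_j\Gamma f)(K_j)+\text{remainder}.$$
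The remainder is a finite sum of iterated integrals of $If(K(s))$, with $I$ of weight $n+1$ or $n+2$, multiplied by coefficients of $\Gamma$. Outside an event of probability $O(\tau^{-\infty})$ we have $\hat r(\omega_j)\le\log^2\tau$ for $-T\le j\le0$. Then all coefficients involved are bounded by powers of $\log\tau$, and $\langle K(s)\rangle\le C\langle K_j\rangle$. The exceptional event is negligible because $|K|\le C/\eta$ and $\hat r$ has all moments.

This proves the first relation, and integration over $s$ proves the second. Using stationarity, it also gives
$$\mathbb E(Q_{j-1}f)(K_{1-j})\simeq\tilde\mu(k_jf)+\mathbb E(Q_jf)(K_{-j}).$$
Summing over $j\le T$ and applying (8) proves the third relation. ∎

Put $\tilde\Lambda=\Gamma(S_0-1)$. By stationarity, $\tilde\mu(\tilde\Lambda f)\simeq0$. Reading off weights one and two and using (3),
$$\tilde\Lambda=\bar r\,(e_0+De_1^2)+(\text{weight}\ge3).$$

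We first use this with $n=2$ and $f=\langle K\rangle^{2p}$, for an integer $p$. By (1), $V_0f$ has degree $2p$. Every word of weight three or four yields a polynomial of degree at most $2p$, except $e_0^2$, which yields degree at most $2p+1$. As $\eta|K|\le C$, we may take $H=C\eta^3$ and $m=2p$. Thus $\tilde\mu(\mathcal L_0f)\prec\eta\,\tilde\mu(f)$. Since $\mathcal L_0f\le-cf+C$, we conclude that
$$\tilde\mu(\langle K\rangle^{2p})+\mu(\langle K\rangle^{2p})\le C_p\qquad\text{for all }p.\tag{9}$$

Return to general $n$. Say that $\Gamma\in\mathcal A$ *annihilates* $\mu$ if for every $m$ there is $k$ such that $\mu(\Gamma f)\prec\eta^{n+1}$, uniformly over all $f$ whose derivatives up to order $k$ are bounded by $\langle K\rangle^m$. The annihilators form a right ideal. Indeed, $(\Gamma\Gamma')f$ and $\Gamma(\Gamma'f)$ differ only by words of weight above $n$, which (9) controls.

**Lemma 4.** *There is an element*
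$$\Lambda=e_0+De_1^2+(\text{weight}\ge3),\qquad\Lambda-e_0\in\mathcal A^0,$$
*depending only on $n$ and the forcing, that annihilates $\mu$ for every causal stationary solution.*

*Proof.* The element $B=\Gamma(\Sigma_0)/\bar r$ has constant term $1$ and is therefore invertible. Lemma 3 gives $\mu(f)\simeq\tilde\mu(Bf)$. Hence $B^{-1}\tilde\Lambda/\bar r$ annihilates $\mu$, and it has the required terms up to weight two.

Every homogeneous $P$ of weight $m\ge3$ can be written as
$$P=(e_0+De_1^2)P'+P'',$$
with $P'$ of weight $m-2$ and $P''\in\mathcal A^0$. To see this, move the letters $e_0$ to the left, so that $P=\sum_ke_0^kP_k$ with $P_k\in\mathbb R\oplus\mathcal A^0$. If the top degree is $k\ge1$, subtracting $(e_0+De_1^2)e_0^{k-1}P_k$ lowers it, and we repeat.

Now let $P$ be the part of weight $m$ of our annihilator. Multiplication on the right by $1-P'$ replaces $P$ by $P''$ and leaves lower weights unchanged. Doing this for $m=3,\dots,n$ gives $\Lambda$. ∎

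### 3.2 Constructing the parametrization

In general $\Lambda$ contains derivatives of order above two and does not generate a Markov process. Nevertheless, its exponential over a long enough step is an average over actual forcing paths.

**Lemma 5.** *For every sufficiently large $M$ there are piecewise constant paths $\gamma_1,\dots,\gamma_d$ on $[0,M]$, with $d\le \mathsf F_{n+2}$, and probabilities $p_i>0$ such that*
$$\sum_ip_i\,S(\gamma_i)=e^{M\Lambda}.\tag{10}$$

*Proof.* Let $\mathcal S$ be the set of signatures of piecewise constant paths on $[0,1]$. Put $E(s)=e^{se_0}e_1e^{-se_0}=\sum_js^jE_j/j!$. Then
$$S(\gamma)e^{-e_0}=1+\sum_{k\ge1}\int_{0<s_1<\dots<s_k<1}\gamma(s_1)\cdots\gamma(s_k)\,E(s_1)\cdots E(s_k)\,ds ,$$
so $\mathcal S$ lies in the affine space $\mathcal H=(1+\mathcal A^0)e^{e_0}$.

Suppose that a linear functional is constant on $\mathcal S$. Take for $\gamma$ a sum of narrow pulses of masses $t_1,\dots,t_k$ at times $s_1<\dots<s_k$, and extract the coefficient of $t_1\cdots t_k$. The functional vanishes on $E(s_1)\cdots E(s_k)e^{e_0}$. This expression is polynomial in the $s_i$, so the functional vanishes on $\mathcal A^0e^{e_0}$. Hence $\mathcal H$ is the affine hull of $\mathcal S$.

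The Stratonovich equation $dS=S(e_0\,ds+\sqrt{2D}\,e_1\circ dW)$ has $\mathbb ES(1)=\exp(e_0+De_1^2)$. By the Stroock–Varadhan theorem, the support of $S(1)$ is the closure of $\mathcal S$. The mean of a law lies in the relative interior of the convex hull of its support. Therefore $\exp(e_0+De_1^2)$ is an interior point of $\operatorname{conv}\mathcal S$ in $\mathcal H$.

Let $\delta_M$ be the automorphism multiplying weight $m$ by $M^{-m/2}$. Then
$$\delta_Me^{M\Lambda}=\exp\big(e_0+De_1^2+O(M^{-1/2})\big).$$
This element lies in $\mathcal H$, by Duhamel's formula and $\Lambda-e_0\in\mathcal A^0$. For large $M$ it is thus in $\operatorname{conv}\mathcal S$, and Carathéodory's theorem represents it with at most $\dim\mathcal A^0+1$ paths. Replacing each path by $M^{-1/2}\gamma(s/M)$ undoes $\delta_M$. ∎

Fix such an $M$. The **parametrization of order $n$** is the following Markov chain. Given $K_j$, draw $i$ with probability $p_i$, independently of the past. Obtain $K_{j+1}$ by solving (6) on $[0,M]$ with $x$ replaced by $\gamma_i$. In slow time the step is $M/\tau$.

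The chain is Feller and preserves a ball, so it has invariant laws. Each invariant law $\nu$ is the law $\tilde\mu$ of a causal stationary solution. The forcing is admissible: its symbols are independent, and (10) gives $\mathbb Ez_0=0$ and $\mathbb Ez_0^2=2MD$.

By independence, its operator $\tilde\Lambda$ is $e^{M\Lambda}-1$, which is $\Lambda$ times an invertible element. Consequently, **$\Lambda$ annihilates both $\mu$ and $\nu$.**

## 4 Wasserstein Distance

For $p\geq1$ and probability measures $\mu,\nu$, let $W_p(\mu,\nu)^p=\inf\int|K-K'|^p\,d\pi$, the infimum being over their couplings. We use the bound (Villani, 2009, Theorem 6.15)
$$W_p(\mu,\nu)^p\le2^{p-1}\int|K|^p\,d|\mu-\nu| .\tag{11}$$

Agreement on smooth observables does not by itself give a comparable bound on $W_p$, because the measures could differ at fine scales. The next result excludes this down to any fixed power of $1/\tau$.

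**Proposition 6.** *Consider a causal stationary solution for an admissible forcing. For all $\delta,N>0$, the Fourier transforms of $\mu$ and $\tilde\mu$ are $O(\tau^{-\infty})$, uniformly in $\tau^\delta\le|\xi|\le\tau^N$.*

*Proof.* Fix a target exponent $N'$. Let $\varrho=\tau^\varepsilon$, where $\varepsilon>0$ is small and chosen last. We write $O^*(u)$ for a quantity bounded by $\varrho^Cu$ on $|K|\le5\varrho$, together with any fixed number of its derivatives, where $C$ is independent of $\varepsilon$. Norms $\|\cdot\|$ are in $L^2(\mathbb R^3)$.

*Step 1: choice of a bracket and a time scale.* Fix an integer $j\ge100(N+1)$. If $|\xi_X|\ge\varrho^{-3}|\xi|$, let $U=[U_j,[U_j,U_{j+1}]]$. Otherwise let $U$ be whichever of $U_j,U_{j+1}$ has its $w$ component better aligned, up to sign, with $\xi$. By (2), in both cases
$$|\xi\cdot U(K)|\ge c\varrho^{-3}|\xi|\qquad\text{for }|K|\le5\varrho.\tag{12}$$
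The field $U$ is an iterated bracket of $A$ and $A'$. Define $m$ by counting $3/2$ for each $A$ and $5/2$ for each $A'$, and define $\ell$ by
$$|\xi|\,\ell^m=\ell^{1/10}.$$
Then $\tau^{-1/100}\le\ell\le\tau^{-c}$, with $c>0$ depending only on $\delta$ and $N$.

*Step 2: independent blocks.* Put $q=\lfloor\ell\tau/\bar r\rfloor$, $J=\lceil\ell^{-1/3}\rceil$ and $T=\lceil\log^3\tau\rceil$. Consider a window of $J$ blocks, separated and enclosed by $J+1$ buffers of $2T$ symbols. Each block consists of three strings $\mathbf a,\mathbf b,\mathbf c$ of $q$ symbols. Index $0$ is the midpoint of the last buffer.

Define the *intrinsic* excursions of a string by extending it on both sides with a fixed symbol. Call the string *regular* if its symbols have $\hat r\le\log^2\tau$, and the intrinsic partial sums of $z_i$ and of $r_i-\bar r$ are at most $\varrho\sqrt q$ in modulus. By (A2) and (A3), a change of context alters the excursions of a string with $\hat r\le\log^2\tau$ by $O(\log^4\tau)$ in total.

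Let $K'$ be the causal approximation, with $k=T$, of the state at the start of the window. By (9) and the moment bounds of Section 2.2, the following hold outside an event of probability $O(\tau^{-\infty})$:

- all strings are regular;
- all buffer symbols have $\hat r\le\log^2\tau$;
- $|K'|\le\varrho$, and $K'$ is within $O(\tau^{-\infty})$ of the true state.

Condition on $K'$ and on all symbols outside the blocks. By causality, $K'$ does not affect the conditional law of the blocks. That law is proportional to the product of the factors $p(\omega_i\mid\omega_{i+1},\dots)$. By (A1), it is a product measure $P_1\otimes\dots\otimes P_J$ up to a relative error $O(J\theta^{2T})$. By bounded distortion, each $P_i$ is within a constant factor of the law of three independent strings. We condition these laws on regularity, at a cost $O(\tau^{-\infty})$.

Let $g_i$ be the flow of (6) between the midpoints of the buffers around block $i$, computed with the other blocks replaced by fixed symbols. By (A3), this replacement costs $O(\tau^{-\infty})$. We treat the two outer half-buffers in the same way. The maps $g_i$ are now independent. Each moves points by $O^*(\ell^{1/2})$, so the total displacement is $O^*(\ell^{1/6})$.

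Let $\Phi_s$ be the flow over the first $s$ time units of excursion $0$. Let $\chi$ be a cutoff with bounded derivatives, equal to $1$ on $|K|\le2\varrho$ and supported in $|K|\le3\varrho$. Define
$$f_J=\chi\,e^{i\xi\cdot\Phi_s},\qquad f_{i-1}=\int f_i\circ g_i\,dP_i .$$
Up to $O(\tau^{-\infty})$, the conditional mean of $e^{i\xi\cdot K(s)}$ is a value of $f_0$. It suffices to bound $\sup|f_0|$ uniformly in $0\le s\le r_0$.

*Step 3: rearranging a block.* For a regular string $\mathbf a$, let $\Phi_{\mathbf a}$ be its intrinsic flow and $\ell_{\mathbf a}=\ell(1+O^*(q^{-1/2}))$ its slow duration. Let $B_{\mathbf a}(t)=\lambda\eta\int_0^{\tau t}x=O^*(\ell^{1/2})$, with final value $d_{\mathbf a}$. Since $V_0$ is affine in $X$, subtracting $B_{\mathbf a}(t)$ from $X$ gives
$$\Phi_{\mathbf a}=e^{d_{\mathbf a}\partial_X}\circ\Psi_{\mathbf a},\qquad\Psi_{\mathbf a}=\mathrm{id}+\ell_{\mathbf a}V_0+O^*(\ell^{3/2}),$$
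where $\Psi_{\mathbf a}$ is the slow-time flow of $V_0+B_{\mathbf a}(t)A$.

For a fixed block and its buffers, denote $g_i$ by $g_{\mathbf{abc}}$. The half-buffers and the changes of context contribute $O^*(\eta)$, so
$$g_{\mathbf{abc}}=\Phi_{\mathbf c}\Phi_{\mathbf b}\Phi_{\mathbf a}+O^*(\eta),\qquad\eta\le\ell^{50},$$
and likewise for each permutation of the three strings.

The intrinsic concatenations $\mathbf{ab}$ and $\mathbf{ba}$ have the same duration and the same final value of $B$. Their integrals $\int B\,dt$ differ by
$$\alpha=d_{\mathbf a}\ell_{\mathbf b}-d_{\mathbf b}\ell_{\mathbf a}=O^*(\ell^{3/2}).$$
Subtracting the two equations for $\Psi$ gives $\Psi_{\mathbf{ab}}-\Psi_{\mathbf{ba}}=\alpha A+O^*(\ell^{5/2})$. As $A$ is invariant under translations in $X$,
$$\phi_1:=g_{\mathbf{cab}}\,g_{\mathbf{cba}}^{-1}=\mathrm{id}+\alpha A+O^*(\ell^{5/2}).$$

Next, $g_{\mathbf{abc}}\,g_{\mathbf{bac}}^{-1}=\Phi_{\mathbf c}\phi_1\Phi_{\mathbf c}^{-1}+O^*(\eta)$. Conjugation by $\Psi_{\mathbf c}$ adds $\alpha\ell_{\mathbf c}[A,V_0]+O^*(\ell^3)$ to $\phi_1$. Conjugation by the translation leaves $\alpha A$ unchanged and alters the remaining terms by $O^*(\ell^{1/2}\ell^{5/2})$. Hence
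$$\phi_2:=g_{\mathbf{abc}}\,g_{\mathbf{bac}}^{-1}\,\phi_1^{-1}=\mathrm{id}+\alpha\ell_{\mathbf c}A'+O^*(\ell^3).$$

For independent strings, the central limit theorem and $D>0$ show that $|\alpha|\ge\ell^{3/2}$ with probability at least $c$. On this event both expansions have relative error $O^*(\ell^{1/2})$.

By Taylor's formula, the group commutator of two maps $\mathrm{id}+\sigma_l(W_l+O^*(\ell^{1/2}))$, $l=1,2$, with $\sigma_l=O^*(\ell^{3/2})$, equals $\mathrm{id}\pm\sigma_1\sigma_2([W_1,W_2]+O^*(\ell^{1/2}))$. Iterating, we obtain a word $\phi$ of bounded length in $\phi_1^{\pm1},\phi_2^{\pm1}$ such that
$$\phi=\mathrm{id}+\sigma\big(U+O^*(\ell^{1/2})\big),\qquad c\,\ell^m\le|\sigma|\le\varrho^C\ell^m.\tag{13}$$

*Step 4: the amplitude varies slowly.* Write $f_i=e^{i\xi\cdot K}\mathsf a_i$. The window has slow duration $O(\ell^{2/3})$, and translations have trivial derivative. So for each map $g=\Phi_sg_J\cdots g_{i+1}$, the derivatives of $g-\mathrm{id}$ of positive order are $O^*(\ell^{2/3})$. Since $\ell^{2/3}|\xi|\ge1$, it follows that
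$$\|\nabla^k\mathsf a_i\|\le\varrho^{C_k}(\ell^{2/3}|\xi|)^k .$$
Suppose that $\|f_i\|\ge\tau^{-N'}$. Use $\|\nabla^l\mathsf a_i\|\le\|\mathsf a_i\|^{1-l/k}\|\nabla^k\mathsf a_i\|^{l/k}$, with $k$ large and then $\varepsilon$ small. This yields
$$\|\nabla^l\mathsf a_i\|\le(\ell^{1/2}|\xi|)^l\,\|f_i\|,\qquad l=1,2.\tag{14}$$

*Step 5: contraction.* Let $f=f_i$ with $\|f\|\ge\tau^{-N'}$. Taylor's formula, (13), (14) and $|\xi|\ell^m=\ell^{1/10}$ give
$$\|f\circ\phi-f-i\sigma(\xi\cdot U)f\|\le\varrho^C(\ell^{3/5}+\ell^{1/5})\|f\| .$$
By (12), $\|f\circ\phi-f\|\ge c\varrho^{-3}\ell^{1/10}\|f\|$.

All the maps involved have Jacobian $1+O^*(\ell)$. Telescoping along the word $\phi$ therefore shows that two of the six rearrangements $g,g'$ of the block satisfy
$$\|f\circ g-f\circ g'\|\ge c\varrho^{-3}\ell^{1/10}\|f\| .$$
The law of three independent regular strings is invariant under permutations and comparable with $P_i$. Hence
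$$\int\|f\circ g_i-f_{i-1}\|^2\,dP_i\ge c\varrho^{-6}\ell^{1/5}\|f\|^2\ge2\ell^{1/4}\|f\|^2 .$$
The variance identity in $L^2$ now gives
$$\|f_{i-1}\|^2=\int\|f\circ g_i\|^2dP_i-\int\|f\circ g_i-f_{i-1}\|^2dP_i\le(1-\ell^{1/4})\|f_i\|^2 .$$

Since $J\ell^{1/4}\ge\ell^{-1/12}$, the norm must fall below $\tau^{-N'}$ at some stage. Afterwards it can grow by at most $(1+O^*(\ell))^J\le2$. Finally, $\|\nabla f_0\|_\infty\le C|\xi|$, and in three dimensions
$$\sup|f_0|^5\le C\|\nabla f_0\|_\infty^3\|f_0\|^2\le C\tau^{3N-2N'} .$$
As $N'$ is arbitrary, the proposition follows. ∎

## 5 Parametrizing the Coupling with the Lorenz 63 Model

Fix the slow parameters, $\lambda$ and $K(0)$. From now on, $\mu_\tau$ denotes any climate of the coupled model, for an SRB-typical initial condition of Lorenz 63.

### 5.1 Evaluation of the Performance of the Parametrization

**Theorem 1.** *Assume $D>0$. For each $n\ge2$ there is a dictionary of at most $\mathsf F_{n+2}$ piecewise constant paths, with probabilities, that depends only on $n$ and the Lorenz 63 system and has the following property. For every $p\ge1$ and $\delta>0$, for all large $\tau$, and for every invariant law $\nu_\tau$ of the associated chain,*
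$$W_p(\mu_\tau,\nu_\tau)\le C\,\tau^{-\frac{n-1}{2p}+\delta}.$$

*Proof.* Take the dictionary of Lemma 5. Let $\psi$ be a Schwartz probability density with compactly supported Fourier transform, and let $\psi_\tau$ be its rescaling to width $\tau^{-n}$. Put
$$v=(\mu_\tau-\nu_\tau)*\psi_\tau,\qquad\|v\|_s=\big\|(1+|K|^2-\Delta)^{s/2}v\big\|_{L^2},\quad s\in\mathbb R .$$

By (9), every derivative of the Fourier transform of $\mu_\tau-\nu_\tau$ is bounded uniformly in $\tau$. By Proposition 6 and interpolation on unit balls, these derivatives are $O(\tau^{-\infty})$ on $\tau^\delta\le|\xi|\le C\tau^n$, for every $\delta>0$. Hence
$$\|v\|_s\prec1\qquad\text{for all }s.\tag{15}$$

The norms are log-convex in $s$. Consequently, a family that is $\prec1$ in all of them, and $\prec\eta^\gamma$ in one of them, is $\prec\eta^\gamma$ in all of them. We use this principle twice.

The element $\Lambda$ acts as $\eta^2\mathcal L$, where $\mathcal L=\mathcal L_0+\eta\mathcal E$. Here $\mathcal E$ is a differential operator whose coefficients are polynomials, bounded uniformly in $\eta$. Since $\Lambda$ annihilates both measures,
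$$\|\mathcal L^*(\mu_\tau-\nu_\tau)\|_{-s}\prec\eta^{n-1}$$
for some large $s$. Replacing $\mu_\tau-\nu_\tau$ by $v$ costs $O(\tau^{-n})$ in such a norm. By (15) and the principle above, $\mathcal L^*v\prec\eta^{n-1}$ in all the norms.

Suppose now that $v\prec\eta^\gamma$ in all the norms, where $0\le\gamma\le n-2$. Then
$$\mathcal L_0^*v=\mathcal L^*v-\eta\,\mathcal E^*v\prec\eta^{\gamma+1}$$
in all the norms. As $\int v=0$, Lemma 2 gives $\|v\|_{L^1}\prec\eta^{\gamma+1}$. The $L^1$ norm dominates $\|\cdot\|_{-s}$ for large $s$, so $v\prec\eta^{\gamma+1}$ in all the norms.

Starting from (15), we reach $\gamma=n-1$. In particular $\int|K|^p|v|\prec\eta^{n-1}$. Convolution with $\psi_\tau$ moves a measure by $O(\tau^{-n})$ in $W_p$, and (11) completes the proof. ∎

### 5.2 Comparison with Gaussian Parametrizations

For this model the mean field and memory terms of the WL scheme vanish. The scheme replaces $x$ in (6) by a centred stationary Gaussian process $\zeta$ with covariance $R$. Let $\nu^{\rm WL}_\tau$ be any weak limit point of its time-averaged laws, started from $K(0)$.

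To measure the departure of the forcing from Gaussianity, set
$$X_\eta=\eta\int_0^\infty e^{-\eta^2s}x(-s)\,ds,\qquad\kappa=\lim_{\eta\to0}\frac{\mathbb EX_\eta^4-3(\mathbb EX_\eta^2)^2}{6\eta^2}.$$

**Theorem 2.** *Assume $D>0$. The limit $\kappa$ exists, and $W_1(\mu_\tau,\nu_\infty)\prec\tau^{-1}$. If $\kappa\ne0$, then for all large $\tau$ and all $p\ge1$,*
$$W_p(\mu_\tau,\nu_\tau^{\rm WL})\ge c/\tau .$$

*Proof.* Take $n=4$. By Lemma 4,
$$\Lambda=e_0+De_1^2+b_1e_1^3+b_2E_1+b_3e_1^4+b_4e_1E_1+b_5E_1e_1$$
for some constants $b_i$, with $D$ given by (3).

Lemmas 1, 3 and 4 apply equally to the scalar model $V_0=-X\partial_X$, $V_1=\partial_X$, with the same $\Lambda$, and their proofs do not use $D>0$. The stationary solution of this model is $X_\eta$, and $E_1$ acts as $\eta^3\partial_X$.

Testing with $f=X$ and $f=X^3$ gives $b_2=b_1=0$, because odd moments vanish. Testing with $f=X^2$ gives $\mathbb EX_\eta^2=D+\eta^2(b_4+b_5)+o(\eta^2)$. On the other hand,
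$$\mathbb EX_\eta^2=\int_0^\infty e^{-\eta^2s}R(s)\,ds .$$
This confirms (3) and shows that $b_4+b_5=-D_1$. Testing with $f=X^4$ gives $\mathbb EX_\eta^4-3(\mathbb EX_\eta^2)^2=6b_3\eta^2+o(\eta^2)$, so $\kappa=b_3$.

In the Lorenz 84 model, $E_1$ acts as $-\lambda\eta^3A$, which commutes with $\partial_X$. Therefore
$$\mathcal L=\mathcal L_0+\eta^2\big(\lambda^2D_1A\partial_X+\lambda^4\kappa\,\partial_X^4\big).\tag{16}$$
Apply the proof of Theorem 1 to $v=\mu_\tau*\psi_\tau$. It gives (15) and $\mathcal L^*v\prec\eta^3$, so $\mathcal L_0^*v\prec\eta^2$. Lemma 2 and (11) give $W_1(\mu_\tau,\nu_\infty)\prec\eta^2$.

We turn to the Gaussian model. Let $u\in C_c^\infty$, and let $\mathsf J_t$ be the derivative of its flow from time $s-t$ to time $s$. Write $e_X$ for the unit vector in the $X$ direction. Gaussian integration by parts and the variational equation give
$$\mathbb E[\zeta(s)\,\partial_Xu(K(s))]=\lambda\eta\int_0^sR(t)\,\mathbb E\big[\nabla\partial_Xu(K(s))\cdot\mathsf J_te_X\big]\,dt,$$
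$$\mathsf J_te_X=e_X+\eta^2\int_0^t\mathsf J_{t'}A(K(s-t'))\,dt' .$$

Two bounds justify passing to the limit. First, by (1),
$$|K(s)|\le C+\lambda\eta\int_0^se^{-a\eta^2(s-s')}|\zeta(s')|\,ds' .$$
Hence $\log\|\mathsf J_t\|\le C\eta^2t+C\eta\int\varphi|\zeta|$, for a deterministic weight with $0\le\varphi\le1/a$ and $\int\varphi\le t/a$. Since $R$ is integrable, $\int\varphi|\zeta|$ has mean $O(t)$ and Gaussian concentration with variance parameter $O(t)$. Thus $\|\mathsf J_t\|_{L^p}\le Ce^{C\eta t}$.

Second, on the event $K(s)\in\operatorname{supp}u$, the $L^p$ norm of $K(s-t)$ is at most $C(1+t)$. For $t\le1/\eta$ this follows by integrating (1) backwards. For $t>1/\eta$ it follows from $\|K\|_{L^p}\le C/\eta$.

On that event and for fixed $t$, $\mathsf J_tA(K(s-t))-A(K(s))$ tends to zero in $L^1$ as $\eta\to0$, uniformly in $s$. We can therefore use dominated convergence against the exponentially decaying $R$. Averaging $\frac{d}{ds}\mathbb Eu(K(s))$ in time yields
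$$\nu^{\rm WL}_\tau\big(\mathcal L_0u+\eta^2\lambda^2D_1A\partial_Xu\big)=o(\eta^2).$$

Subtract this from $\mu_\tau(\mathcal Lu)=o(\eta^2)$, and use (16) and $\mu_\tau\to\nu_\infty$. We obtain
$$\eta^2\lambda^4|\kappa|\,|\nu_\infty(\partial_X^4u)|\le C_u\,W_1(\mu_\tau,\nu_\tau^{\rm WL})+o(\eta^2).$$
Some $u$ has $\nu_\infty(\partial_X^4u)\ne0$. Otherwise $\xi_X^4\hat\nu_\infty(\xi)$ would vanish identically, contradicting the continuity of $\hat\nu_\infty$ and $\hat\nu_\infty(0)=1$. Since $W_p\ge W_1$, the theorem follows. ∎

When $\kappa\neq0$, matching the entire autocovariance therefore does not improve on the exponent achieved by white noise in $W_1$. By Theorem 1, eight paths ($n=4$) already give $W_1\prec\tau^{-3/2}$, and twenty-one paths ($n=6$) give $W_2\prec\tau^{-5/4}$.

## 6 Conclusions

We have shown that the climate of a Lorenz 84 model forced by Lorenz 63 can be reproduced to any order in the time scale separation by a parametrization with no memory and no hidden variables. The error is bounded in every Wasserstein distance, on the full slow phase space and over infinite time. The dictionary is determined once from the uncoupled fast system and serves for all large $\tau$ and all the slow parameters considered. It is thus scale adaptive, like the WL scheme, while passing the $1/\tau$ barrier that a nonzero fourth cumulant imposes on that scheme.

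The results have definite limits. They assume $D>0$, and the lower bound for the WL scheme also assumes $\kappa\neq0$; we have verified neither rigorously. They are asymptotic along $ah=\lambda\sqrt\tau$, so they give no numerical guarantee at $\tau=5$ and do not cover the slow forcing $\tau=1/6$ also examined by Vissio and Lucarini. They concern the law of the chain at the ends of its steps, and we have not computed a dictionary numerically. Estimating $\Lambda$ from time series and treating couplings with feedback are natural next problems.
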